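\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[title]{appendix}
\usepackage[margin=21mm]{geometry}

\begin{document}

\title{A Two-Parameter Extended Magic Seesaw\\ with Fixed Lepton Mixing after JUNO}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The extended magic neutrino mass matrix has five real parameters and gives trimaximal (TM$_2$) mixing. Its solar angle now lies $5.8\sigma$ from the JUNO measurement, and it needs $\sum m_i>0.10$ eV. We construct a version that removes both difficulties and has only two real parameters. The extended magic form is assigned to the right-handed neutrinos, and a texture zero ties the charged lepton rotation to $m_e/m_\mu$. No continuous freedom is left in the mixing matrix: $\sin^2\theta_{12}=0.3077$, $\sin^2\theta_{13}=0.0218$, $\sin^2\theta_{23}=0.571$ and $\delta=196^\circ$ (or its $CP$ conjugate). Three of these values are within $1\sigma$ of the December 2026 global fit of Beccaria \textit{et al.}, and $\theta_{23}$ is within $2\sigma$. An exact mass sum rule leaves two spectra with $\sum m_i<0.20$ eV. Both have normal hierarchy and $\sum m_i\simeq0.060$ eV, with $m_{ee}=4.6$ or $2.5$ meV. We derive the mass matrices from a supersymmetric $\Delta(96)$ model with spontaneous $CP$ violation, without equating any independent couplings. Its leading-order vacuum alignment is solved exactly. Among the vacua in which all flavons are non-zero, the measured $\theta_{12}$ and $\theta_{13}$ allow only this mixing pattern.
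\end{abstract}

\section{Introduction}
\noindent Lepton mixing is described by three angles, a Dirac phase $\delta$ and, for Majorana neutrinos, two further phases. With 207 days of data, JUNO has measured $\sin^2\theta_{12}=0.3036\pm0.0064$ \cite{JUNO}. This is precise enough to test the trimaximal patterns TM$_1$ and TM$_2$ \cite{Grimus,Albright}, which keep the first or the second column of the tri-bimaximal matrix \cite{HPS}. They predict
\begin{equation}\label{tm}
\sin^2\theta_{12}\big|_{\text{TM}_1}=1-\frac{2}{3\cos^2\theta_{13}}\simeq0.318,\qquad
\sin^2\theta_{12}\big|_{\text{TM}_2}=\frac{1}{3\cos^2\theta_{13}}\simeq0.341,
\end{equation}
which exceed the JUNO value by $2.3\sigma$ and $5.8\sigma$. The first number applies to some of the most economical models, such as the two-parameter Littlest Seesaw \cite{LS} and the parameter-free pattern of Ref. \cite{Krishnan}. Modular versions of the Littlest Seesaw reach other solar angles with three parameters \cite{Shang,Hao}.

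The second number applies to every ``magic'' mass matrix, that is, one whose rows all have the same sum $S$ \cite{HS,Lam,FL}, and hence to its restricted textures \cite{Gautam,Channey}. Singh, Tapender, Kashav and Verma \cite{source} restricted it by setting the (2,2) element equal to $S$, \textit{viz.},
\begin{equation}\label{ext}
\mathcal M(a,b,c)=\begin{pmatrix}a&b&c\\ b&a+b+c&-b\\ c&-b&a+2b\end{pmatrix},\qquad S=a+b+c.
\end{equation}
This ``extended magic'' matrix has five physical real parameters. Taking it as the light neutrino mass matrix, they found by a random scan that cosmology selects normal hierarchy (NH) over inverted hierarchy (IH), with $\sum m_i=(0.08-0.35)$ eV. Their $\Delta(54)$ realization sets a Type-I and a Type-II seesaw term equal by hand and leaves the vacuum alignment open. Later work lowered the TM$_2$ solar angle at the cost of more parameters. The mixing matrix of Ref. \cite{Fodroci} has three, and that of Ref. \cite{Ayush}, which includes a free charged lepton rotation in the (1,2) sector, has four.

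In this work we restore agreement with data while reducing the number of parameters. We take the right-handed Majorana, Dirac and charged lepton mass matrices to be
\begin{equation}\label{ansatz}
M_R=\mathcal M(a,b,\sqrt3\,b),\qquad M_D=m_D\mathbf 1,\qquad
M_l=\begin{pmatrix}0&A&0\\-A&B&0\\0&0&C\end{pmatrix},
\end{equation}
with
\begin{equation}\label{phases}
b/a\ \text{ real},\qquad \psi\equiv\arg(A/B)=\pm\pi/4 .
\end{equation}
The charged lepton masses fix $|A|$, $|B|$ and $|C|$. The three neutrino masses, three angles and three phases then depend on only two real numbers, $|m_D^2/a|$ and $b/a$. In Section 4 we derive Eqns. (\ref{ansatz}) and (\ref{phases}), including the factor $\sqrt3$, from $\Delta(96)$ symmetry.

Two ingredients have appeared before. The matrix that diagonalizes our $M_R$ is TM$_2$ with angle $\pi/24$. It was obtained from $\Delta(384)$ in Ref. \cite{Toorop}, and by itself gives the excluded values $\sin^2\theta_{13}=0.011$ and $\sin^2\theta_{12}=0.337$. The zero in $M_l$ gives a rotation of the Gatto-Sartori-Tonin type \cite{GST,Fritzsch}, which Xing applied to tri-bimaximal mixing \cite{Xing}. We find that this one rotation corrects both angles of the $\pi/24$ pattern, and that the extended magic form supplies the pattern together with a sum rule fixing the absolute masses.

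\section{Formalism}
\noindent We write $s_{ij}=\sin\theta_{ij}$ and $c_{ij}=\cos\theta_{ij}$. In the flavor basis $M_\nu=U^*\,\text{diag}(\lambda_1,\lambda_2,\lambda_3)\,U^\dagger$, where the $\lambda_i$ are complex and $m_i=|\lambda_i|$.

We first show why Eqn. (\ref{ext}) should be moved to the heavy sector. If $M_\nu=\mathcal M$, the second column of $U$ is $(1,1,1)^T/\sqrt3$ and $\lambda_2=S$. The condition $(M_\nu)_{22}=S$ reads
\begin{equation}\label{light}
\tfrac23\lambda_2=U_{\mu1}^{*2}\lambda_1+U_{\mu3}^{*2}\lambda_3 .
\end{equation}
Put $h=\frac32|U_{\mu3}|^2=\frac32c_{13}^2s_{23}^2$, so that $\frac32|U_{\mu1}|^2=1-h$. The phases of the $\lambda_i$ are otherwise free, so Eqn. (\ref{light}) can be solved if and only if
\begin{equation}\label{triangle}
|h\,m_3-(1-h)m_1|\le m_2\le h\,m_3+(1-h)m_1 .
\end{equation}
The right inequality forbids IH, where $m_2$ is the largest mass.\footnote{The arXiv version of Ref. \cite{source} finds IH solutions. Its Eqn. (7) has $3\sqrt3$ as the coefficient of $\sin2\theta$, whereas expanding Eqn. (\ref{light}) gives $\sqrt3$. We have not been able to consult the published erratum and claim no priority for this correction.} The left one requires
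\begin{equation}\label{hbound}
h\le\frac{m_1+m_2}{m_1+m_3}=1-\frac{\Delta m^2_{32}}{(m_1+m_3)(m_2+m_3)} .
\end{equation}
The right side grows with $m_1$, so this is a lower bound on the masses. In Section 3 we find that it exceeds the cosmological limit.

We now solve Eqn. (\ref{ansatz}), keeping $b/a$ complex and $\psi$ arbitrary for the moment. Comparing elements shows that
\begin{equation}\label{uw}
M_R=S\,\mathbf 1-\frac b2\left(\hat u\hat w^T+\hat w\hat u^T\right),\qquad
\hat u=\begin{pmatrix}1\\0\\-1\end{pmatrix},\quad
\hat w=\begin{pmatrix}1+\sqrt3\\-2\\1-\sqrt3\end{pmatrix},
\end{equation}
with $S=a+(1+\sqrt3)b$. The real unit vectors orthogonal to $(1,1,1)^T$ are
\[
e(x)=\sqrt{\tfrac23}\left(\cos x,\ \cos(x-\tfrac{2\pi}3),\ \cos(x+\tfrac{2\pi}3)\right)^T,\qquad e(x)\cdot e(x')=\cos(x-x'),
\]
and we have $\hat u=\sqrt2\,e(\frac\pi6)$ and $\hat w=2\sqrt3\,e(-\frac\pi{12})$. For unit vectors $e$ and $e'$, the matrix $ee'^T+e'e^T$ has eigenvectors $e\pm e'$ with eigenvalues $e\cdot e'\pm1$. Here $e\cdot e'=1/\sqrt2$, and the eigenvectors lie along $e(\frac\pi{24})$ and $e(\frac\pi{24}-\frac\pi2)$. Hence $O^TM_RO=\text{diag}(M_1,M_2,M_3)$ for all $a$ and $b$, where
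\begin{equation}\label{O}
O=\begin{pmatrix}
\sqrt{\frac23}\cos\frac{\pi}{24}&\frac1{\sqrt3}&\sqrt{\frac23}\sin\frac{\pi}{24}\\[3pt]
-\sqrt{\frac23}\sin\frac{\pi}{8}&\frac1{\sqrt3}&-\sqrt{\frac23}\cos\frac{\pi}{8}\\[3pt]
-\sqrt{\frac23}\sin\frac{5\pi}{24}&\frac1{\sqrt3}&\sqrt{\frac23}\cos\frac{5\pi}{24}
\end{pmatrix}
\simeq\begin{pmatrix}0.8095&0.5774&0.1066\\-0.3125&0.5774&-0.7543\\-0.4971&0.5774&0.6478\end{pmatrix}
\end{equation}
and
\begin{equation}\label{eig}
M_1=S\left[1+(\sqrt2+1)\kappa\right],\quad M_2=S,\quad M_3=S\left[1-(\sqrt2-1)\kappa\right],\qquad\kappa\equiv-\frac{\sqrt3\,b}{S}.
\end{equation}
The seesaw matrix $-m_D^2M_R^{-1}$ is diagonalized by the same $O$, with $\lambda_i=-m_D^2/M_i$.

The charged lepton mass term is $L^TM_lE^c$. Its upper block factorizes as
\[
\begin{pmatrix}0&A\\-A&B\end{pmatrix}=e^{i\arg B}\,P\begin{pmatrix}0&|A|\\|A|&|B|\end{pmatrix}P\begin{pmatrix}-1&0\\0&1\end{pmatrix},\qquad P=\text{diag}(e^{i\psi},1).
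\]
The real symmetric factor has eigenvalues $-m_e$ and $m_\mu$ when $|A|^2=m_em_\mu$ and $|B|=m_\mu-m_e$. Its eigenvectors are $(\cos\vartheta,-\sin\vartheta)$ and $(\sin\vartheta,\cos\vartheta)$, with $\tan\vartheta=m_e/|A|$. The lepton mixing matrix is therefore
\begin{equation}\label{U}
U=\begin{pmatrix}\cos\vartheta&-e^{-i\psi}\sin\vartheta&0\\ e^{i\psi}\sin\vartheta&\cos\vartheta&0\\0&0&1\end{pmatrix}O,\qquad\tan\vartheta=\sqrt{\frac{m_e}{m_\mu}} .
\end{equation}
From $|U_{e3}|^2$, $|U_{e2}|^2$ and $|U_{\tau3}|^2$ we obtain
\begin{align}
s_{13}^2&=\tfrac23\left[\cos^2\vartheta\,\sin^2\tfrac\pi{24}+\sin^2\vartheta\,\cos^2\tfrac\pi8+\sin\tfrac\pi{24}\cos\tfrac\pi8\,\sin2\vartheta\cos\psi\right],\label{s13}\\
s_{12}^2&=\frac{1-\sin2\vartheta\cos\psi}{3c_{13}^2},\label{s12}\\
s_{23}^2&=1-\frac{1+\sin\frac\pi{12}}{3c_{13}^2}.\label{s23}
\end{align}
The single combination $\sin2\vartheta\cos\psi$ raises $\theta_{13}$ and lowers $\theta_{12}$. Eliminating it gives a relation valid for every $\psi$,
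\begin{equation}\label{mixrule}
\tfrac32s_{13}^2=\cos^2\vartheta\,\sin^2\tfrac\pi{24}+\sin^2\vartheta\,\cos^2\tfrac\pi8+\sin\tfrac\pi{24}\cos\tfrac\pi8\left(1-3s_{12}^2c_{13}^2\right).
\end{equation}
The $\tau$ row of $U$ is real, so the Jarlskog invariant \cite{Jarlskog} is
\begin{equation}\label{J}
J_{CP}=-O_{32}O_{33}\,\text{Im}(U_{e2}U_{e3}^*)=\tfrac12O_{31}O_{32}O_{33}\sin2\vartheta\sin\psi=-\frac{\sqrt3+1}{12\sqrt6}\sin2\vartheta\sin\psi .
\end{equation}
This fixes $\sin\delta$ through $J_{CP}=s_{12}c_{12}s_{23}c_{23}s_{13}c_{13}^2\sin\delta$, while $|U_{\tau2}|^2=1/3$ gives
\begin{equation}\label{cosd}
\cos\delta=\frac{\frac13-c_{12}^2s_{23}^2-s_{12}^2c_{23}^2s_{13}^2}{2s_{12}c_{12}s_{23}c_{23}s_{13}} .
\end{equation}

Eliminating $S$ and $\kappa$ from Eqn. (\ref{eig}) yields the mass sum rule
\begin{equation}\label{massrule}
\frac{t}{\lambda_1}+\frac1{\lambda_3}=\frac{1+t}{\lambda_2},\qquad t=3-2\sqrt2 .
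\end{equation}
The $M_i$ are linear in $(S,b)$, so every solution of Eqn. (\ref{massrule}) is attained. As usual for such rules \cite{Barry,Dorame}, the moduli obey triangle inequalities. For IH they give $1/m_3\le t/m_1+(1+t)/m_2<(1+2t)/m_1$, that is,
\begin{equation}\label{IH}
m_3^2>\frac{|\Delta m^2_{31}|}{4t(1+t)} .
\end{equation}
For NH they give $(1+t)/m_2-1/m_3\le t/m_1\le(1+t)/m_2+1/m_3$, or equivalently
\begin{equation}\label{NH}
\frac{m_3}{m_1}\left[1+\frac{\Delta m^2_{31}}{(m_1+m_2)(m_1+m_3)}\right]\ge\frac{\Delta m^2_{32}}{t\,\Delta m^2_{21}},
\qquad(1+t)\frac{m_1}{m_2}+\frac{m_1}{m_3}\ge t .
\end{equation}
As $m_1$ grows at fixed splittings, the left side of the first inequality falls strictly from $\infty$ to 1, and that of the second rises strictly from 0 to $2+t$. Thus $m_1$ lies in a single closed interval. Real $b/a$ makes the ratios $\lambda_i/\lambda_j$ real and selects its end points. We call the upper one solution I and the lower one solution II. The relative signs of $(\lambda_1,\lambda_2,\lambda_3)$ are $(+,+,+)$ and $(+,+,-)$, respectively. Finally, the effective Majorana mass of $0\nu\beta\beta$ decay is
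\begin{equation}\label{mee}
m_{ee}=\Big|\sum_j\left(O_{1j}\cos\vartheta-e^{i\psi}O_{2j}\sin\vartheta\right)^2\lambda_j\Big| .
\end{equation}

\section{Numerical Analysis and Discussion}
\noindent All numbers below follow by substitution in the formulas of Section 2, and no scan is involved. We use the global fit \cite{Valencia} summarized in Table \ref{data}. The DESI and CMB limits at 95\% CL are $\sum m_i<0.064$ eV in $\Lambda$CDM and $\sum m_i<0.163$ eV with evolving dark energy \cite{DESI}.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c|c|c|c|c}
\hline\hline
Parameter&Best fit $\pm1\sigma$&$2\sigma$ range&$3\sigma$ range&Model&Pull\\\hline
$\sin^2\theta_{12}$&$0.3033^{+0.0057}_{-0.0056}$&0.2922--0.3149&0.2866--0.3208&0.3077&$+0.8$\\
$\sin^2\theta_{13}/10^{-2}$&$2.212^{+0.054}_{-0.055}$&2.101--2.320&2.046--2.376&2.178&$-0.6$\\
$\sin^2\theta_{23}$&$0.546^{+0.017}_{-0.024}$&0.454--0.576&0.440--0.587&0.571&$+1.5$\\
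$\delta/^\circ$&$194^{+22}_{-20}$&155--278&133--352&196&$+0.1$\\
$\Delta m^2_{21}\,[10^{-5}\,\text{eV}^2]$&$7.42\pm0.07$&7.29--7.56&7.22--7.63&input&\\
$\Delta m^2_{31}\,[10^{-3}\,\text{eV}^2]$&$2.506^{+0.016}_{-0.014}$&2.476--2.537&2.461--2.553&input&\\\hline
\end{tabular}
\caption{\label{data}Oscillation data for NH \cite{Valencia} and the values given by the model for $\psi=\pi/4$.}
\end{table}

Consider first the original ansatz, $M_\nu=\mathcal M$. Within the $3\sigma$ ranges $h\ge0.644$, while the right side of Eqn. (\ref{hbound}) is below $0.640$ at $m_1=25$ meV. Therefore $m_1>25$ meV and $\sum m_i>0.106$ eV. The original ansatz thus conflicts with the $\Lambda$CDM limit as well as with JUNO.

For Eqn. (\ref{ansatz}) we use the ratio of running masses $m_e/m_\mu=0.00474$ \cite{XZZ}, so that $\sin^2\vartheta=0.004718$ and $\sin2\vartheta=0.13705$. Eqn. (\ref{s13}) becomes $s_{13}^2=0.01399+0.01102\cos\psi$. At $\psi=\pi/4$ we find
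\begin{equation}\label{main}
s_{12}^2=0.3077,\quad s_{13}^2=0.02178,\quad s_{23}^2=0.571,\quad J_{CP}=-0.0090,\quad\cos\delta=-0.962,
\end{equation}
and hence $\delta=196^\circ$. The $CP$ conjugate choice $\psi=-\pi/4$ gives the same angles and $\delta=164^\circ$. Pole masses would give $s_{12}^2=0.3074$ and $s_{13}^2=0.02191$.

All four mixing parameters lie inside the $2\sigma$ ranges of Table \ref{data}, which neither TM$_1$ nor TM$_2$ can achieve. Their squared pulls add up to $3.2$, a figure that ignores correlations and non-Gaussian errors. The atmospheric angle is the most exposed prediction. In NuFIT 7.0 with the tabulated atmospheric data \cite{NuFIT}, $\theta_{12}$, $\theta_{13}$ and $\delta$ again agree within $1\sigma$. That fit, however, has its minimum at $s_{23}^2=0.480$, and our value is near the upper end of its $3\sigma$ range, $0.442-0.579$.

The agreement does not rest on the choice $\psi=\pi/4$. If $\psi$ is left free, Eqn. (\ref{mixrule}) reads $s_{12}^2c_{13}^2=0.3913-4.146\,s_{13}^2$. The measured reactor angle then gives $s_{12}^2=0.306\pm0.002$.

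For IH, Eqn. (\ref{IH}) and the $3\sigma$ limit $|\Delta m_{31}^2|\ge2.379\times10^{-3}$ eV$^2$ \cite{Valencia} give $m_3>54$ meV and $m_2>m_1>73$ meV. Then $\sum m_i>0.20$ eV, above both cosmological limits. For NH, the equalities in Eqn. (\ref{NH}) give the two spectra of Table \ref{spectra}. In evaluating Eqn. (\ref{mee}) we used
\[
\left(U_{e1}^{*2},\,U_{e2}^{*2},\,U_{e3}^{*2}\right)=\left(0.6767+0.0250i,\ \ 0.2995-0.0307i,\ \ 0.0191+0.0105i\right).
\]
Even for complex $b/a$, the NH masses stay between these two solutions, so that $1.1\lesssim m_1/\text{meV}\lesssim1.5$. The sum is within 2 meV of the smallest value allowed by oscillations. Some recent $\Lambda$CDM combinations give limits at or below that smallest value \cite{DESI26}, a tension shared by every three-neutrino spectrum.

\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|c|c|c|c|c|}
\hline\hline
&$\kappa$&$b/a$&$m_1$&$m_2$&$m_3$&$\sum m_i$&$m_{ee}$\\\hline
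Solution I&1.993&$-0.278$&1.50&8.74&50.08&60.3&4.6\\
Solution II&2.833&$-0.299$&1.11&8.68&50.07&59.9&2.5\\\hline
\end{tabular}
\caption{\label{spectra}The two NH solutions at the best-fit mass splittings. Masses are in meV.}
\end{table}

The model was built with the present data known, so the agreement in Table \ref{data} is not an independent test. It has, however, no parameter left to absorb a shift in the data. It would be refuted by a first-octant or maximal $\theta_{23}$, by nearly maximal $CP$ violation, or by a $0\nu\beta\beta$ signal corresponding to $m_{ee}$ well above 5 meV. JUNO will also test $s_{12}^2=0.3077$ at the sub-percent level.

\section{Symmetry Realization based on $\Delta(96)$ Group}
\noindent We use a supersymmetric effective theory with cutoff $\Lambda$ and flavor group $\Delta(96)$. Its representations and the products $\circ$, $\times$ and $\star$ are defined in Appendix \ref{app}. We impose $CP$ symmetry, acting as complex conjugation, so that all couplings are real. Following Ref. \cite{AF}, we use a $U(1)_R$ symmetry under which matter fields have charge 1, flavons and Higgs doublets charge 0, and driving fields charge 2. Alignment through orthogonality conditions is reviewed in Ref. \cite{KL}. The idea of obtaining discrete phases from powers of flavons is that of Ref. \cite{AKLS}.

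The fields are listed in Table \ref{fields}. The Higgs doublets $H_{u,d}$ carry no flavor charge. The Abelian charges are written in terms of seven unit vectors $q_1,\dots,q_7$. The $k$-th generator multiplies a field by $e^{i\pi Q_k/2}$, where $Q_k$ is the coefficient of $q_k$ in its charge. The Abelian group is thus $Z_4^6\times Z_8$, which we have not tried to minimize.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{cccccc}
Matter&$L$&$E^c$&$N$&$X$&$X'$\\\hline
$\Delta(96)$&$\mathbf3$&$\mathbf3$&$\bar{\mathbf3}$&$\mathbf1$&$\mathbf1$\\
Charge&$\frac12q_3$&$-\frac12q_3-q_1$&$-\frac12q_3$&$\frac12q_3-q_6$&$\frac12q_3-q_7$\\\hline
\end{tabular}

\vspace{3mm}
\begin{tabular}{cccccccccc}
Flavons&$\chi$&$\phi$&$\xi$&$\eta$&$\zeta$&$n$&$u$&$w$&$\sigma$\\\hline
$\Delta(96)$&$\mathbf3_r$&$\mathbf3$&$\mathbf3_r$&$\mathbf3_r$&$\mathbf3_r$&$\bar{\mathbf3}$&$\mathbf3$&$\mathbf3$&$\mathbf1$\\
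Charge&$q_1$&$q_1$&$q_2$&$q_3$&$q_4$&$q_5$&$q_6$&$q_7$&$q_6+q_7-q_3$\\\hline
\end{tabular}
\caption{\label{fields}Fields and charges. $L$ and $E^c$ are the usual leptons. All other fields shown are gauge singlets.}
\end{table}

The most general lepton superpotential with at most one flavon is
\begin{align}\label{W}
W={}&\frac{H_d}{\Lambda}\left[y_1(L\circ E^c)\cdot\chi+y_2(L\times E^c)\cdot\phi\right]+y\,(L\cdot N)H_u\nonumber\\
&+\tfrac12y_3(N\circ N)\cdot\eta+y_4X(N\cdot u)+y_5X'(N\cdot w)+y_6\,\sigma XX' .
\end{align}

\noindent\underline{\textbf{Vacuum alignment:}} For each operator in Table \ref{drive} we introduce one driving multiplet with the conjugate representation and the opposite charge. Appendix \ref{app} shows that it couples to nothing else at that order. With the matter and driving fields set to zero, the $F$-terms of the flavons vanish. Those of the driving fields set each operator in the table to zero, independently of the values of the couplings.

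\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{clc|clc}
&Operator&$\Delta(96)$&&Operator&$\Delta(96)$\\\hline
(i)&$(\eta\eta)_{\mathbf2}$&$\mathbf2$&(vi)&$\det(\eta,\zeta,u\circ u)$&$\mathbf1'$\\
(ii)&$\eta\times(n\circ n)$&$\mathbf3_r'$&(vii)&$n\cdot w$&$\mathbf1$\\
(iii)&$n\cdot u$&$\mathbf1$&(viii)&$\zeta\cdot(w\circ w)$&$\mathbf1$\\
(iv)&$u_1u_2u_3$&$\mathbf1'$&(ix)&$\phi\star\phi$&$\bar{\mathbf3}'$\\
(v)&$\eta\cdot\zeta$&$\mathbf1$&(x)&$\xi\star\xi$&$\mathbf3_r$\\
&&&(xi)&$\xi\cdot\chi$&$\mathbf1$\\\hline
\end{tabular}
\caption{\label{drive}The operators that align the flavons.}
\end{table}

We look for all solutions in which no flavon multiplet vanishes. Condition (i) gives $\eta_1^2=\eta_2^2=\eta_3^2$, and (ii) gives $n_i^2\propto\eta_i$. The components of $n$ therefore differ by fourth roots of unity, and a diagonal element of $\Delta(96)$ brings both $n$ and $\eta$ to the direction $(1,1,1)$. By (iii) and (iv), $u\propto(1,0,-1)$ up to a permutation. By (vi), $\zeta$ lies in the span of $(1,1,1)$ and $(1,0,1)$, and (v) then gives $\zeta\propto(1,-2,1)$. Conditions (vii) and (viii) become
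\[
w_1+w_2+w_3=0,\qquad w_1^2-2w_2^2+w_3^2=0 .
\]
Here $w_2=0$ would force $w=0$. Normalizing $w_2=-2$ gives $w_1+w_3=2$ and $w_1w_3=-2$, so $w_{1,3}=1\pm\sqrt3$. The two roots are exchanged by the permutation $1\leftrightarrow3$, which preserves the other directions. The neutrino sector alignment is thus unique up to $\Delta(96)$:
\begin{equation}\label{vevnu}
\eta=v_\eta(1,1,1),\quad n=v_n(1,1,1),\quad\zeta=v_\zeta(1,-2,1),\quad u=v_u\hat u,\quad w=v_w\hat w .
\end{equation}

Conditions (ix) and (x) put $\phi$ and $\xi$ on coordinate axes, and (xi) removes the component of $\chi$ along $\xi$. If the two axes coincide, $M_l$ has a vanishing row and $m_e=0$, so we discard this case. The other solutions are simultaneous permutations of
\begin{equation}\label{vevl}
\xi=v_\xi(1,0,0),\qquad\chi=(0,v_2,v_3),\qquad\phi=v_\phi(0,0,1).
\end{equation}

Ten amplitudes remain, including $v_\sigma=\langle\sigma\rangle$. They are fixed by ten neutral driving singlets $P_j$, with
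\[
W_P=\sum_jP_j\Big(\Lambda^{-2}\sum_kg_{jk}I_k-\mu_j^2\Big),
\]
where $I_k$ runs over all quartic flavon invariants and $g_{jk}$, $\mu_j^2$ are real. On the directions (\ref{vevnu}) and (\ref{vevl}), the $I_k$ are real linear combinations of the components of
\begin{equation}\label{x}
x=\left(v_2^4+v_3^4,\ v_2^2v_3^2,\ v_\phi^4,\ v_\xi^4,\ v_\eta^4,\ v_\zeta^4,\ v_n^4,\ v_u^4,\ v_w^4,\ v_\sigma^4\right),
\end{equation}
and they span all ten. For generic $g_{jk}$, the equations $\partial W_P/\partial P_j=0$ form an invertible real linear system for $x$. Hence $x$ is real, and each sign pattern occurs on an open set of the $\mu_j^2$.

The numbers $v_2^4$ and $v_3^4$ are the roots of $z^2-x_1z+x_2^2$. Complex roots would give $|v_2|=|v_3|$, which cannot reproduce the charged lepton masses. All ten amplitudes therefore have real fourth powers, so their phases are multiples of $\pi/4$.

\vspace{2mm}
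\noindent\underline{\textbf{Type-I seesaw:}} Inserting Eqn. (\ref{vevl}) in Eqn. (\ref{W}) gives $M_D$ and $M_l$ of Eqn. (\ref{ansatz}), with
\[
m_D=y\langle H_u\rangle,\qquad(A,B,C)=\frac{\langle H_d\rangle}{\Lambda}\,(y_2v_\phi,\ y_1v_2,\ y_1v_3).
\]
Since $X$ and $X'$ do not couple to $L$, the seesaw formula involves only the $NN$ block of the inverse heavy mass matrix. This block is $M_R^{-1}$, where $M_R$ is the Schur complement
\begin{equation}\label{schur}
M_R=y_3v_\eta\mathbf 1-\frac{y_4y_5v_uv_w}{y_6v_\sigma}\left(\hat u\hat w^T+\hat w\hat u^T\right).
\end{equation}
This is Eqn. (\ref{uw}) with $S=y_3v_\eta$ and $b=2y_4y_5v_uv_w/(y_6v_\sigma)$. Each feature of the texture has its own origin. The rows have equal sums because $n\cdot u=n\cdot w=0$. The (2,2) element equals this sum because $u_2=0$. The relation $c=\sqrt3\,b$ follows from condition (viii).

In every such vacuum, $\psi$ and $\arg\kappa$ are multiples of $\pi/4$. Now take the open set on which $x_1>2x_2>0$, $v_\phi^4<0$ and the other components of $x$ are positive. It has a vacuum with $\arg v_\phi=\pi/4$ (mod $\pi$) and all other amplitudes real. This realizes Eqn. (\ref{phases}).

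\vspace{2mm}
\noindent\underline{\textbf{Uniqueness:}} We finally show that no other vacuum of this kind gives acceptable mixing. Allow any permutation of Eqn. (\ref{vevl}) and any assignment of the mass eigenstates. The electron row then has the form
\[
O_{pj}\cos\vartheta-e^{-i\psi}O_{p'j}\sin\vartheta,\qquad p\ne p' .
\]
Here $\tan^2\vartheta=m_e/m_\mu$, $m_e/m_\tau$ or $0$, according to whether the $2\times2$ block of $M_l$ contains $(e,\mu)$, $(e,\tau)$ or $(\mu,\tau)$. In all cases $\sin\vartheta<0.07$. We impose the $3\sigma$ ranges of $\theta_{12}$ and $\theta_{13}$.
\begin{enumerate}
\item Every element of $O$ except $O_{13}$ exceeds $0.31$ in modulus, and so gives an entry above $0.23$. Since $|U_{e3}|<0.16$, we need $p=1$, with the third column as $\nu_3$. The first column then gives an entry above $0.73$ and must be $\nu_1$.
\item Eqn. (\ref{s12}) now applies and requires $\sin2\vartheta\cos\psi>0.057$. The $(e,\tau)$ block has $\sin2\vartheta<0.034$. The block must therefore be $(e,\mu)$, with $\psi=0$ or $\pm\pi/4$.
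\item For $p'=3$ the interference in $U_{e3}$ is destructive, and $s_{13}^2<0.014$. For $p'=2$ and $\psi=0$, $s_{13}^2=0.0250$. Both are excluded, which leaves $p'=2$ and $\psi=\pm\pi/4$.
\end{enumerate}
Thus $\theta_{12}$ and $\theta_{13}$ select Eqn. (\ref{main}) up to the sign of $J_{CP}$, and $\theta_{23}$ and $\cos\delta$ follow with no further choice.

The reality of $b/a$ is forced as well. If $\sum m_i<0.20$ eV, the hierarchy is normal and Section 3 gives $m_2/m_3\simeq0.17$. By Eqn. (\ref{eig}), $m_2/m_3=|1-(\sqrt2-1)\kappa|\ge|\sin\arg\kappa|$, which is at least $1/\sqrt2$ unless $\kappa$ is real.

These results hold at tree level and at leading order in $\epsilon$, the largest flavon expectation value in units of $\Lambda$. Superpotential corrections carry four more powers of $\epsilon$, and K\"ahler corrections two. We have also neglected renormalization group effects on the neutrino mass matrix, which are small for a hierarchical spectrum when $y$ and the $\tau$ Yukawa coupling are small \cite{RG}. The charged lepton mass hierarchy is an input, and the model does not explain why one of its degenerate vacua is chosen.

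\section{Conclusions}
\noindent We have placed the extended magic matrix in the right-handed neutrino sector and combined it with one charged lepton texture zero. The number of neutrino parameters falls from five to two, and the conflicts of the original ansatz with JUNO and with the 0.064 eV mass limit are removed. The main consequences are:
\begin{itemize}
\item The mixing is fixed by $m_e/m_\mu$, with $\sin^2\theta_{12}=0.3077$, $\sin^2\theta_{13}=0.0218$, $\sin^2\theta_{23}=0.571$ and $\delta=196^\circ$ or $164^\circ$.
\item IH requires $\sum m_i>0.20$ eV. NH has two solutions, $(m_1,m_{ee})=(1.5,4.6)$ meV and $(1.1,2.5)$ meV, both with $\sum m_i\simeq0.060$ eV.
\item The texture follows from a $\Delta(96)$ model with a solved vacuum alignment, on an open set of its couplings.
\item The octant of $\theta_{23}$, on which the present global fits disagree, is the most immediate test. DUNE and T2HK can also test the predicted small value $|J_{CP}|=0.009$.
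\end{itemize}

\begin{appendices}
\section{Tensor products of $\Delta(96)$}\label{app}
\noindent The group $\Delta(96)$ \cite{Escobar} consists of the $3\times3$ matrices $g$ of unit determinant that have one non-zero entry, equal to $\pm1$ or $\pm i$, in each row and column. The representations $\mathbf3$, $\bar{\mathbf3}$ and $\mathbf3_r$ have matrix elements $g_{ij}$, $g_{ij}^*$ and $(g_{ij})^2$. The last is real and orthogonal. The underlying permutation defines the sign representation $\mathbf1'$ and the doublet $\mathbf2$. A prime on a triplet denotes multiplication by $\mathbf1'$.

Besides the usual bilinear dot and cross products, we use
\[
f\circ k=(f_1k_1,\ f_2k_2,\ f_3k_3),\qquad
f\star k=(f_2k_3+f_3k_2,\ f_3k_1+f_1k_3,\ f_1k_2+f_2k_1).
\]
The non-zero entries of $g$ multiply to the sign of its permutation. It follows that
\begin{align*}
\mathbf3\otimes\mathbf3&=(f\circ k)_{\mathbf3_r}\oplus(f\times k)_{\bar{\mathbf3}}\oplus(f\star k)_{\bar{\mathbf3}'},\\
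\mathbf3\otimes\bar{\mathbf3}&=(f\cdot k)_{\mathbf1}\oplus\mathbf2\oplus\mathbf6,\\
\mathbf3_r\otimes\mathbf3&=(f\circ k)_{\bar{\mathbf3}}\oplus\mathbf6,\\
\mathbf3_r\otimes\mathbf3_r&=(f\cdot k)_{\mathbf1}\oplus(fk)_{\mathbf2}\oplus(f\star k)_{\mathbf3_r}\oplus(f\times k)_{\mathbf3_r'},
\end{align*}
together with the conjugate rules. Here $(fk)_{\mathbf2}$ is the traceless part of $\text{diag}(f_1k_1,f_2k_2,f_3k_3)$. The only one-dimensional representation cubic in a single $\mathbf3$ is $f_1f_2f_3\sim\mathbf1'$. The only $\mathbf1'$ in the product of three $\mathbf3_r$ is the determinant.

We now check that no operator has been omitted in Section 4. The charge components of each flavon add up to 1, so the charge of a flavon monomial fixes its degree modulo 4. The flavon factor of $LE^cH_d$, and of any bilinear in $N$, $X$ and $X'$, has degree 1 modulo 4. Table \ref{fields} shows that the single-flavon terms are exactly those of Eqn. (\ref{W}). In particular, $XX$ and $X'X'$ need five flavons. The terms $LXH_u$ and $LX'H_u$ need four. The term $LLH_uH_u$ needs three, and is of order $\epsilon^4$ relative to the seesaw contribution.

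Next consider a monomial with the charge of an entry of Table \ref{drive}. If it does not contain $\sigma$, its charge fixes the number of flavons of each type modulo 4, with $\chi$ and $\phi$ counted as one type. All exponents in the table are below 4, so the listed flavon content is the unique lowest one.

Inserting $\sigma^k$, with $k=1,2,3$, shifts the exponents of $(\eta,u,w)$ by $(k,-k,-k)$ modulo 4. The degree rises by 4 for each exponent that would become negative, and falls by 4 if that of $\eta$ reaches 4. No entry contains both $u$ and $w$, so at least one exponent becomes negative. Whenever the exponent of $\eta$ reaches 4, both do. The degree therefore always rises by at least 4.

The product rules give one contraction for each entry. Exchanging $\chi$ and $\phi$ adds nothing, since $\chi\chi$ and $\chi\phi$ contain no $\bar{\mathbf3}'$ and $\xi\phi$ contains no singlet.

By the same counting, a neutral quartic contains flavons of one type only. The invariants of $\chi$ and $\phi$ are $\sum\chi_i^4$, $\sum_{i<j}\chi_i^2\chi_j^2$, $\sum\phi_i^4$ and $(\chi\star\chi)\cdot(\phi\circ\phi)$. The last vanishes on Eqn. (\ref{vevl}). Every other flavon lies along a real direction, so its invariants are real multiples of the fourth power of its amplitude. One of them, the sum of the fourth powers of its components, is non-zero. This gives Eqn. (\ref{x}).
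\end{appendices}

\end{document}
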